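\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, esint, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Av}{\mathsf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\med}{med}

\title[Poincar\'e inequalities and the equality of Sobolev spaces]
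{Poincar\'e Inequalities and the Equality of First Order Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Poincar\'e inequality is necessary, and not only sufficient, for the standard first order Sobolev spaces to agree. For $p>1$, a complete doubling space supports a $p$-Poincar\'e inequality up to some scale if and only if its Newtonian space $N^{1,q}$ equals the Haj\l asz--Sobolev space $M^{1,q}$, or the Korevaar--Schoen space, for every $q\ge p$. In fact, the pseudo-Poincar\'e inequalities with exponents $q\ge p$ imply the $p$-Poincar\'e inequality. Without doubling, we prove that the exponents $p>1$ with $M^{1,p}=N^{1,p}$ form an open set, and that every open set occurs. Finally, for each $Q>2$ we construct an Ahlfors $Q$-regular space on which $M^{1,p}=N^{1,p}$ for all $1<p<Q$, although it has a disconnected tangent at almost every point.
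\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric measure space $(X,d,\mu)$ carries more than one natural first order Sobolev space. In the approach of Haj\l asz \cite{H}, a function $f\in L^p(\mu)$ belongs to $M^{1,p}(X)$ when some nonnegative $h\in L^p(\mu)$ satisfies
\[
|f(x)-f(y)|\le \bigl(h(x)+h(y)\bigr)\,d(x,y)
\]
for all $x,y$ outside a null set. Any measurable $h\ge0$ with this property is a \emph{Haj\l asz gradient} of $f$. Shanmugalingam \cite{Sh} asks instead that $L^p(\mu)$ contain an \emph{upper gradient} of $f$ in the sense of Heinonen and Koskela \cite{HeK}, that is, a Borel function $g\ge 0$ with
\[
|f(\gamma(a))-f(\gamma(b))|\le\int_\gamma g
\]
for all rectifiable curves $\gamma\colon[a,b]\to X$. This gives the Newtonian space $N^{1,p}(X)$. A third space $KS^{1,p}(X)$, modelled on the work of Korevaar and Schoen \cite{KS}, consists of those $f\in L^p(\mu)$ for which
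\[
\limsup_{r\to0}\ r^{-p}\int_X\fint_{B(x,r)}|f(x)-f(y)|^p\dmu(y)\dmu(x)<\infty .
\]

A basic theorem of the subject says that for $p>1$ the three spaces agree if $X$ is complete, the measure is doubling,
\begin{equation}\label{eq:doubling}
\mu(B(x,R))\le C_D\,(R/r)^Q\,\mu(B(x,r)),\qquad 0<r\le R,
\end{equation}
and the $p$-Poincar\'e inequality
\begin{equation}\label{eq:PI}
\fint_{B(x,r)}|u-u_{B(x,r)}|\dmu\le C_P\,r\Bigl(\fint_{B(x,\lambda_P r)}g^p\dmu\Bigr)^{1/p}
\end{equation}
holds for functions $u$ and their upper gradients $g$; see \cite{Sh,KM,KZ} and \cite{HKST}. G\'orka and Kurowski \cite{GK} removed these assumptions by changing the curves: if curves may jump, then the Newtonian construction returns $M^{1,p}(X)$ for every $\sigma$-finite Borel regular measure. This leaves the question of when continuous curves suffice. In particular, is the Poincar\'e inequality necessary for the equality $M^{1,p}=N^{1,p}$?

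The closest result known to us concerns Sobolev extension domains in $\R^n$, on which this equality holds. Building on Koskela \cite{Ko}, Garc\'ia-Bravo, Ikonen and Zhu \cite[Section 1.4]{GIZ} proved that for $p\ge n$ such a domain supports a $p$-Poincar\'e inequality up to some scale, and they asked for a version in metric spaces. They also recall that the statement is false for $p<n$.

A simple example indicates what to expect. Equip $\R$ with a weight that behaves like $|x|^{s-1}$ near the origin, where $s>1$. The $p$-Poincar\'e inequality holds near the origin only when $p>s$. For $p<s$, however, Hardy's inequality puts $|f(x)|/|x|$ in $L^p$, and this function serves as a Haj\l asz gradient for pairs of points on opposite sides of the origin. As a result, $M^{1,p}=N^{1,p}$ for every $p\ne s$. Thus the equality does detect the obstruction to the Poincar\'e inequality, but at one exponent only, namely the codimension of the origin. We prove that every obstruction is detected at some exponent.

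Our results are collected in Theorem \ref{thm:main}. Its central statement is that \emph{for $p>1$, a complete doubling space supports a $p$-Poincar\'e inequality up to some scale if and only if $M^{1,q}(X)=N^{1,q}(X)$ for all $q\ge p$}. The same is true with $KS^{1,q}$ in place of $M^{1,q}$. Only the exponents $q\in[p,\max\{p,Q\}]$ are needed, so for $p\ge Q$ a single equality suffices; this answers the question from \cite{GIZ}. The proof uses only a weak consequence of these equalities, the pseudo-Poincar\'e inequality of Coulhon and Saloff-Coste \cite{CS,SC}, and it also characterizes the Poincar\'e inequality at all scales.

Theorem \ref{thm:main} also determines the possible sets of exponents $p>1$ for which $M^{1,p}(X)=N^{1,p}(X)$. For complete spaces with an arbitrary measure these are exactly the open sets. For complete doubling spaces they are exactly the open sets which are bounded or contain a half-line. The theorem of Keith and Zhong \cite{KZ} on the self-improvement of Poincar\'e inequalities is not used; its local form is a consequence. Lastly, the equality for all $p<Q$ need not leave any trace of a Poincar\'e inequality: it holds on an Ahlfors $Q$-regular space no part of which, in the sense of measure, embeds in a complete doubling space with a Poincar\'e inequality.

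Some of our tools come from earlier work. Averaging Lipschitz truncations over many levels is an idea of Keith and Zhong; see also \cite{KLVZ}, and \cite{EB1} for another approach to their theorem. The way in which an $L^q$ inequality excludes sets of codimension $q$ has a precedent in the work of Koskela and Zhong \cite{KoZ} on Hardy's inequality. The main new step is an iteration over scales in which the exponent changes slowly. Our last example is a Laakso space \cite{La} with shortcuts. Shortcuts were introduced by Le Donne, Li and Rajala \cite{LLR}. Schioppa \cite{Sc}, and Bate and Wald \cite{BW} with shortcut Laakso spaces, showed that Rademacher's theorem can hold on spaces equally far from the Poincar\'e inequality. What we add is the estimate for Sobolev functions.

Section \ref{sec:prelim} fixes the notation and lists the known results that we use. In Section \ref{sec:trunc} we study Lipschitz truncations and their averages. Section \ref{sec:open} compares the Haj\l asz--Sobolev and Newtonian spaces for arbitrary measures. In Section \ref{sec:pseudo} we pass from pseudo-Poincar\'e inequalities to Poincar\'e inequalities. Section \ref{sec:examples} contains the examples, and Section \ref{sec:final} the main theorem and its consequences.

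\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation}\\
A \emph{metric measure space} is a separable metric space with a Borel regular measure that is positive and finite on balls. Balls are open and come with a centre and a radius, and $tB(x,r)=B(x,tr)$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $f_B$ for the mean of $f$ over $B$, and
\[
P_rf(x)=\fint_{B(x,r)}f\dmu .
\]
The letter $C$ denotes a constant that may change from line to line. By $\Lip_b(X)$ we denote the Lipschitz functions with bounded support. For a Lipschitz function $f$ we put
\[
\lip_af(x)=\lim_{r\to0}\Lip\bigl(f|_{B(x,r)}\bigr),\qquad G_f=\lip_af+|f| .
\]
The function $\lip_af$ is an upper gradient of $f$.

We regard $M^{1,p}(X)$ and $N^{1,p}(X)$ as subspaces of $L^p(\mu)$, with the norms $\|f\|_p+\inf\|h\|_p$ and $\|f\|_p+\inf\|g\|_p$. Here $h$ runs over the Haj\l asz gradients of $f$, and $g$ over the upper gradients of representatives of $f$. Both are Banach spaces \cite{H,Sh}. By the closed graph theorem their norms are equivalent whenever they are equal as sets.

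\begin{definition}[Doubling measure, Poincar\'e inequality]
The measure $\mu$ is \emph{doubling with exponent $Q$} if \eqref{eq:doubling} holds for all $x\in X$. The space \emph{supports a $p$-Poincar\'e inequality} if there are $C_P,\lambda_P\ge1$ such that \eqref{eq:PI} holds for all balls, all $u\colon X\to\R$ that are integrable on balls, and all upper gradients $g$ of $u$. If this is required only for $r\le r_0$, with some $r_0>0$, we say that the inequality holds \emph{up to some scale}.
\end{definition}

For compact connected doubling spaces the two versions are equivalent \cite[Theorem 1.3]{BB}.

\begin{definition}[Equality set]
We put $\Ex(X)=\{p\in(1,\infty): M^{1,p}(X)=N^{1,p}(X)\}$.
\end{definition}

\begin{theorem}\label{thm:known}
Let $X$ be a metric measure space and $1<p<\infty$.
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite{Sh})} $M^{1,p}(X)\subset N^{1,p}(X)$.
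\item \textup{(\cite{KM}, \cite[Chapter 10]{HKST})} If $\mu$ is doubling, then $M^{1,p}(X)\subset KS^{1,p}(X)\subset N^{1,p}(X)$.
\item \textup{(\cite{AGS}, \cite[Theorem 1.1]{EB2})} If $X$ is complete and $f\in N^{1,p}(X)$, then there are $f_n\in\Lip_b(X)$ such that $f_n\to f$ in $L^p(\mu)$ and $\sup_n\|G_{f_n}\|_p<\infty$.
\end{enumerate}
\end{theorem}

\section{Lipschitz truncations}\label{sec:trunc}

Without doubling we cannot rely on maximal functions. The following quantity replaces their distribution functions.

\begin{definition}[Cost of truncation]
For $\lambda>0$ let $\mathcal L_\lambda$ be the set of $\lambda$-Lipschitz functions $u\colon X\to[-\lambda,\lambda]$. For measurable $f\colon X\to\R$ we define
\[
a_f(\lambda)=\inf_{u\in\mathcal L_\lambda}\mu(\{f\ne u\}),\qquad
S_p(f)=\sum_{i\in\Z}2^{ip}a_f(2^i),\qquad
W_p(f)=\sup_{\lambda>0}\lambda^pa_f(\lambda).
\]
\end{definition}

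Clearly $a_{f+f'}(\lambda+\lambda')\le a_f(\lambda)+a_{f'}(\lambda')$, and $a_{tf}(|t|\lambda)=a_f(\lambda)$ for $t\neq0$. Hence
\begin{equation}\label{eq:quasi}
W_p(f-f')\le2^p\bigl(W_p(f)+W_p(f')\bigr),\qquad W_p(tf)=|t|^pW_p(f).
\end{equation}

\begin{lemma}\label{lem:cost}
Let $X$ be a metric measure space and let $f,f_n\colon X\to\R$ be measurable.
\begin{enumerate}[label=(\alph*)]
\item The infimum defining $a_f(\lambda)$ is attained. If $f_n\to f$ almost everywhere, then $a_f(\lambda)\le\liminf_na_{f_n}(\lambda)$.
\item If $h$ is a Haj\l asz gradient of $f$, then $a_f(\lambda)\le\mu(\{2h+|f|>\lambda\})$.
\item If $S_p(f)<\infty$, then $f$ has a Haj\l asz gradient in $L^p(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Along a subsequence we can choose $u_n\in\mathcal L_\lambda$ such that $\mu(\{f_n\ne u_n\})$ tends to the lower limit in question. As $X$ is separable, we may also assume that $u_n\to u\in\mathcal L_\lambda$ pointwise. Almost every point of $\{f\ne u\}$ lies in $\{f_n\ne u_n\}$ for all large $n$, so Fatou's lemma bounds $\mu(\{f\neq u\})$ by this lower limit. Taking $f_n=f$ shows that the infimum is attained.

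(b) After removing a null set, $f$ is $\lambda$-Lipschitz and bounded by $\lambda$ on $\{2h+|f|\le\lambda\}$. By McShane's lemma this restriction extends to an element of $\mathcal L_\lambda$.

(c) Let $u_i\in\mathcal L_{2^i}$ attain $a_f(2^i)$ and put $h=\sup_i2^{i+1}\ind_{\{f\ne u_i\}}$. Then $\|h\|_p^p\le2^pS_p(f)$. If $h(x),h(y)\le2^i$, then $f=u_i$ at $x$ and $y$, so $|f(x)-f(y)|\le2^id(x,y)$. The finite nonzero values of $h$ are powers of two, hence $h$ is a Haj\l asz gradient of $f$.
\end{proof}

\begin{corollary}\label{cor:apriori}
Let $X$ be complete and $1<p<\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $S_p(f)\le C\|G_f\|_p^p$ for all $f\in\Lip_b(X)$, then $p\in\Ex(X)$. This applies in particular when each $f\in\Lip_b(X)$ has a Haj\l asz gradient $h$ with $\|h\|_p\le C\|G_f\|_p$.
\item If $W_p(f)\le C\|G_f\|_p^p$ for all $f\in\Lip_b(X)$, then $W_p(f)<\infty$ for all $f\in N^{1,p}(X)$.
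\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cost}(a), $S_p$ and $W_p$ are lower semicontinuous under almost everywhere convergence. Apply this to a subsequence of the approximations from Theorem \ref{thm:known}(c). The claims then follow from Lemma \ref{lem:cost}(b),(c) and Theorem \ref{thm:known}(a).
\end{proof}

For an integer $k\ge1$ we write
\[
J_+=\{k+1,\dots,2k\},\qquad J_-=-J_+,\qquad J=J_-\cup J_+ .
\]

\begin{lemma}[Averages of truncations]\label{lem:average}
Let $u\colon X\to\R$ and $\lambda>0$. For $j\in J$ let $u_j$ be a $2^j\lambda$-Lipschitz function equal to $u$ outside a Borel set $E_j$. Put
\[
w=\frac1k\sum_{j\in J_-}u_j,\qquad v=\frac1k\sum_{j\in J_+}u_j-w,\qquad m=\max_{j\in J}2^j\lambda\ind_{E_j}.
\]
\begin{enumerate}[label=(\alph*)]
\item The function $w$ is $2^{-k}\lambda$-Lipschitz, $u=v+w$ outside $\bigcup_{j\in J_+}E_j$, and $v=0$ on $\{m=0\}$.
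\item If $u$ is Lipschitz, then $\min\{2m/k+\ind_{\{m>0\}}\lip_au,\ 2^{2k+1}\lambda\}$ is an upper gradient of $v$.
\item If $u$ takes only the values $0$ and $1$, then $2m/k$ is an upper gradient of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Let $\gamma$ be a curve parametrized by arc length. Two Lipschitz functions on an interval have the same derivative almost everywhere on the set where they agree. Hence for almost every $t$ with $\gamma(t)\notin E_j$ the derivative $(u_j\circ\gamma)'(t)$ equals $(u\circ\gamma)'(t)$ in case (b), and equals $0$ in case (c).

In $(v\circ\gamma)'(t)$, the indices $j$ with $\gamma(t)\in E_j$ contribute at most $2m(\gamma(t))/k$ in absolute value. In case (c) the other indices contribute nothing. In case (b) they contribute $k^{-1}(n_+-n_-)(u\circ\gamma)'(t)$, where $n_\pm$ is the number of $j\in J_\pm$ with $\gamma(t)\notin E_j$. We have $|n_+-n_-|\le k$, and $n_+=n_-$ if $m(\gamma(t))=0$. Finally, $v$ is $2^{2k+1}\lambda$-Lipschitz. Integration in $t$ completes the proof.
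\end{proof}

\section{Haj\l asz--Sobolev spaces vs Newtonian spaces}\label{sec:open}

In this section the measure is arbitrary. We show that a weak-type form of the equality $M^{1,p}=N^{1,p}$ implies the equality itself, for a whole interval of exponents.

\begin{theorem}\label{thm:open}
Let $X$ be a complete metric measure space and $1<p<\infty$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M^{1,p}(X)=N^{1,p}(X)$;
\item $W_p(f)<\infty$ for every $f\in N^{1,p}(X)$;
\item $M^{1,q}(X)=N^{1,q}(X)$ for all $q$ in a neighbourhood of $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Lemma \ref{lem:cost}(b). Assume (b).

\textbf{Step 1} The sets $\{f: W_p(f)\le n\}$ are closed in $N^{1,p}(X)$ by Lemma \ref{lem:cost}(a), and they cover this space. By Baire's theorem one of them has an interior point. Together with \eqref{eq:quasi} this gives a constant $C_0$ such that
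\begin{equation}\label{eq:weak}
W_p(v)\le C_0\|v\|_{N^{1,p}}^p\qquad\text{for all }v\in N^{1,p}(X).
\end{equation}

\textbf{Step 2} Let $f\in\Lip_b(X)$, put $a_i=a_f(2^i)$, and let $f_i\in\mathcal L_{2^i}$ attain $a_i$. Let $k\ge1$ and $\tau=2^{-2k}/k$. We claim that for all $i\in\Z$
\begin{equation}\label{eq:levels}
a_i\le C_1k^{-p}\sum_{j\in J}2^{jp}a_{i+j}+C(k)\,\mu(\{G_f>\tau2^i\}),
\end{equation}
where $C_1$ depends only on $C_0$ and $p$, and $C(k)$ depends also on $k$.

Apply Lemma \ref{lem:average} with $u=f$, $\lambda=2^i$, $u_j=f_{i+j}$ and $E_j=\{f\ne f_{i+j}\}$. Since $|u_j|\le2^j\lambda$, the count made in its proof also gives
\[
|v|\le\min\{2m/k+\ind_{\{m>0\}}|f|,\ 2^{2k+1}\lambda\}.
\]
Where $m>0$ we have $m/k\ge\tau\lambda$. Therefore
\[
g=3m/k+2^{2k+1}\lambda\ind_{\{G_f>\tau\lambda\}}
\]
is an upper gradient of $v$, and $|v|\le g$. Moreover $\|m\|_p^p\le\lambda^p\sum_{j\in J}2^{jp}a_{i+j}$. By \eqref{eq:weak},
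\[
a_v(\lambda/2)\le C_0(2/\lambda)^p(2\|g\|_p)^p\le Ck^{-p}\sum_{j\in J}2^{jp}a_{i+j}+C(k)\,\mu(\{G_f>\tau\lambda\}).
\]
As $w\in\mathcal L_{\lambda/2}$, Lemma \ref{lem:average}(a) yields $a_i\le a_v(\lambda/2)+\sum_{j\in J_+}a_{i+j}$. For $j\in J_+$ we have $k^{-p}2^{jp}\ge1$, and \eqref{eq:levels} follows.

\textbf{Step 3} Since $p>1$, we can fix $k$ with $4C_1k^{1-p}\le1/2$. Let $q>1$ satisfy $|q-p|\le1/(2k)$, so that $2^{j(p-q)}\le2$ for all $j\in J$. Multiplying \eqref{eq:levels} by $2^{iq}$ and summing over $i$, we get
\[
S_q(f)\le4C_1k^{1-p}S_q(f)+C\|G_f\|_q^q\le\tfrac12S_q(f)+C\|G_f\|_q^q .
\]
Here $S_q(f)<\infty$, because $a_i\le\mu(\{f\ne0\})<\infty$ for all $i$ and $a_i=0$ for large $i$. Thus $S_q(f)\le C\|G_f\|_q^q$ for all $f\in\Lip_b(X)$, and $q\in\Ex(X)$ by Corollary \ref{cor:apriori}.
\end{proof}

\section{Pseudo-Poincar\'e inequalities vs Poincar\'e inequalities}\label{sec:pseudo}

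In this section $X$ need not be complete. We fix $\kappa\in\{0,1\}$. The value $\kappa=0$ corresponds to statements at all scales, and $\kappa=1$ to statements at small scales. When $\kappa=0$, every restriction of the form $\kappa R\le1$ is void.

\begin{definition}[Pseudo-Poincar\'e inequality]
We say that $X$ satisfies $(\mathrm{PP}_q^\kappa)$ if there is a constant $C_q$ such that
\[
\|f-P_rf\|_q\le C_q\,r\,\bigl\|g+\kappa|f|\bigr\|_q
\]
for every $q$-integrable $f\colon X\to\R$, every upper gradient $g$ of $f$, and every $r>0$ with $2\kappa r\le1$.
\end{definition}

Both sides are integrals over the whole space. The next theorem recovers from them an inequality on each ball. No uniformity of $C_q$ in $q$ is assumed.

\begin{theorem}\label{thm:pseudo}
Let $X$ be a metric measure space such that \eqref{eq:doubling} holds whenever $\kappa R\le1$, and let $1<p<\infty$. If $X$ satisfies $(\mathrm{PP}_q^\kappa)$ for every $q\in[p,\max\{p,Q\}]$, then $X$ supports a $p$-Poincar\'e inequality, at all scales if $\kappa=0$ and up to some scale if $\kappa=1$.
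\end{theorem}

We first prove four lemmata under the assumptions of the theorem. Increasing $Q$ if necessary, we assume that $Q\ge p$. Put $D=2^QC_D$ and $c=1/(16D^2)$. If $2\kappa r\le1$ and $d(x,y)<r$, then $\mu(B(y,r))\le D\mu(B(x,r))$. By Fubini's theorem,
\begin{equation}\label{eq:Pr}
\int_XP_rF\dmu\le D\int_XF\dmu\qquad\text{for }F\ge0,\ 2\kappa r\le1 .
\end{equation}

\begin{definition}[Boundary at scale $r$]
For a Borel set $A\subset X$ and a point $x_0\in X$ we put
\[
Z_r=\{x\in X:|\ind_A(x)-P_r\ind_A(x)|>4c\},\qquad e(r,R)=\mu\bigl(Z_r\cap B(x_0,R)\bigr).
\]
\end{definition}

The sets $Z_r$ are Borel. None of the constants below depends on $A$ or $x_0$.

\begin{lemma}\label{lem:separated}
Let $2\kappa r\le1$. If $x\in A\setminus Z_r$ and $y\notin A\cup Z_r$, then $d(x,y)\ge r/2$. Consequently, there is a $(2/r)$-Lipschitz function $\phi_r\colon X\to[0,1]$ equal to $\ind_A$ outside $Z_r$.
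\end{lemma}

\begin{proof}
Suppose that $d(x,y)<r/2$. Then both $B(x,r)$ and $B(y,r)$ contain $B'=B(x,r/2)$ and are contained in $4B'$. Hence
\[
\mu(B')=\mu(B'\setminus A)+\mu(B'\cap A)\le4c\,\mu(B(x,r))+4c\,\mu(B(y,r))\le8cD^2\mu(B')=\tfrac12\mu(B'),
\]
which is impossible. The second claim follows from McShane's lemma.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $2\kappa r\le1$. Suppose that $\ind_A=f+w+b$ on $B(x_0,R+r)$, where $f\in L^q(\mu)$, $w$ is $(c/r)$-Lipschitz, and $|b|\le\ind_E$ for a measurable set $E$. Then
\[
e(r,R)\le c^{-q}\|f-P_rf\|_q^q+(1+D/c)\,\mu\bigl(E\cap B(x_0,R+r)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $E\subset B(x_0,R+r)$. Since $|w-P_rw|\le c$, every $x\in Z_r\cap B(x_0,R)$ satisfies $|f(x)-P_rf(x)|>c$, or $x\in E$, or $P_r\ind_E(x)>c$. Now use Chebyshev's inequality and \eqref{eq:Pr}.
\end{proof}

The next lemma says that, for $q$ in the range of the theorem, $r^{-q}e(r,R)$ is always much larger at some nearby scale.

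\begin{lemma}\label{lem:step}
There are $\eps\in(0,1)$ and $K,L\ge1$ with the following property. If $q\in[p-\eps,Q+\eps]$, $r,R>0$ and $\kappa Lr\le1$, then there is an integer $j$ with $|j|\le K$ such that
\begin{equation}\label{eq:step}
e(r,R)\le2^{-Q-3}\,2^{-jq}\,e(2^jr,R+Lr).
\end{equation}
\end{lemma}

\begin{proof}
First fix $q\in[p,Q]$ and an integer $k$ with $2^{1-k}\le c$. Put $L_0=k2^{2k}$ and assume that $2\kappa L_0r\le1$. Apply Lemma \ref{lem:average} with
\[
u=\ind_A,\qquad\lambda=2/r,\qquad u_j=\phi_{2^{-j}r},\qquad E_j=Z_{2^{-j}r}.
\]
Then $w$ is $(c/r)$-Lipschitz and $|v|\le\ind_{\{m>0\}}$. Also $\ind_A=v+w+b$, where $|b|\le\ind_E$ and $E=\bigcup_{j\in J_+}E_j$. Let
\[
\eta=\Bigl(1-\frac{\dist(\cdot,B(x_0,R+r))}{L_0r}\Bigr)_+,\qquad f=\eta v,\qquad B'=B(x_0,R+2L_0r).
\]
The support of $\eta$ lies in $B'$, so by the product rule $g=(2m/k+|v|/(L_0r))\ind_{B'}$ is an upper gradient of $f$. Where $m>0$ we have $m/k\ge1/(L_0r)\ge\kappa$. Hence $g+\kappa|f|\le4k^{-1}m\ind_{B'}$, and $(\mathrm{PP}_q^\kappa)$ gives
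\[
\|f-P_rf\|_q^q\le(8C_q)^qk^{-q}\sum_{j\in J}2^{jq}\mu(E_j\cap B').
\]
We insert this into Lemma \ref{lem:detect}. The term involving $E$ is bounded by a multiple of the same sum, because $k^{-q}2^{jq}\ge1$ for $j\in J_+$. Replacing $j$ by $-j$, we obtain
\[
e(r,R)\le C_q'\,k^{-q}\sum_{j\in J}2^{-jq}e(2^jr,R+2L_0r)\le2C_q'\,k^{1-q}\max_{j\in J}2^{-jq}e(2^jr,R+2L_0r),
\]
where $C_q'$ does not depend on $k$.

As $q>1$, we can choose $k=k(q)$ so large that also $4C_q'k^{1-q}\le2^{-Q-3}$. If $|q'-q|<1/(2k)$, then $2^{-jq}\le2\cdot2^{-jq'}$ for $j\in J$. Thus \eqref{eq:step} holds for all such $q'$, with $K=2k$ and $L=2L_0$. Finitely many of these open intervals cover $[p,Q]$, and so they cover $[p-\eps,Q+\eps]$ for some $\eps\in(0,1)$. Since $e(r,R)$ is nondecreasing in $R$, we may take the largest of the corresponding constants $K$ and $L$.
\end{proof}

We now iterate Lemma \ref{lem:step}. At large scales we use an exponent above $Q$, which keeps the iteration from escaping to infinity. As the scale decreases, we lower the exponent slowly to $p-\eps$.

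\begin{lemma}\label{lem:walk}
For all $\sigma>0$ and $N\ge1$ there is $\Lambda\ge8$ with the following property. Let $B=B(x_0,\rho)$, where $\kappa\Lambda\rho\le1$, and suppose that $\mu(B\cap A)\ge\sigma\mu(B)$ and $\mu(B\setminus A)\ge\sigma\mu(B)$. Then there are $R\in[\rho,\Lambda\rho]$ and $r\in[R/\Lambda,R]$ such that
\[
e(r,R)\ge N\,(r/R)^p\,\mu(B(x_0,R)).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1} We construct a comparison function. Put $p_1=p-\eps$ and $Q_1=Q+\eps$. For $t>0$ let
\[
q(t)=\max\Bigl\{p_1,\ \min\bigl\{Q_1,\ Q_1+K^{-2}\log_2(2Lt)\bigr\}\Bigr\},\qquad\Phi(t)=\exp\int_1^tq(s)\,\frac{\mathrm ds}{s}.
\]
Then $\Phi$ is increasing, and $\Phi(t)=t^{Q_1}$ for $t\ge1/(2L)$. The ratio $\Phi(t)/t^{p_1}$ is nondecreasing and is constant near $0$, so $\Phi(t)\ge c_0t^{p_1}$ for all $t>0$, with some $c_0>0$. Moreover $|q(2^st)-q(t)|\le1/K$ for $|s|\le K$, and therefore
\begin{equation}\label{eq:Phi}
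\Phi(2^jt)\le2\cdot2^{jq(t)}\Phi(t)\qquad\text{for }|j|\le K .
\end{equation}
Define
\[
\Theta(r,R)=\mu(B)\,(R/\rho)^{Q_1}\,\Phi(r/R),\qquad\Psi(r,R)=e(r,R)/\Theta(r,R).
\]
Let $R'=R+Lr$. Then $\Theta(r,R')\le2^{Q_1}\Theta(r,R)$. Indeed, this is clear if $Lr\le R$. If $Lr>R$, then $r/R>r/R'>1/(2L)$, and both $\Theta(r,R)$ and $\Theta(r,R')$ equal $\mu(B)(r/\rho)^{Q_1}$.

Suppose that $\kappa Lr\le1$, and let $j$ be given by Lemma \ref{lem:step} for $q=q(r/R')$. By \eqref{eq:Phi} we have $\Theta(2^jr,R')\le2^{Q+2}2^{jq}\Theta(r,R)$. Combining this with \eqref{eq:step}, we get
\begin{equation}\label{eq:double}
\Psi(2^jr,R+Lr)\ge2\,\Psi(r,R).
\end{equation}

\textbf{Step 2} We iterate \eqref{eq:double}, starting from $(r_0,R_0)=(4\rho,\rho)$. Any two points of $B$ are at distance less than $r_0/2$. By Lemma \ref{lem:separated}, $Z_{r_0}$ contains $B\cap A$ or $B\setminus A$. Hence $\Psi(r_0,R_0)\ge c_1$, where $c_1=4^{-Q_1}\sigma$. Fix $t\in(0,1/L]$ so small that
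\[
c_0c_1t^{-\eps}\ge NC_D .
\]
As long as $r_n\ge tR_n$, we let $(r_{n+1},R_{n+1})=(2^jr_n,R_n+Lr_n)$, with $j$ as in \eqref{eq:double}.

We must check that each step is allowed and that the process stops. Suppose that $(r_n,R_n)$ has been constructed, with $\kappa R_n\le1$ and $r_n\ge tR_n$. Then $\Psi(r_n,R_n)\ge2^nc_1$, whereas $e(r_n,R_n)\le C_D(R_n/\rho)^Q\mu(B)$ by \eqref{eq:doubling}. Thus
\[
2^n\,(R_n/\rho)^{\eps}\,\Phi(r_n/R_n)\le C_D/c_1 .
\]
The three factors on the left are at least $1$, $1$ and $\Phi(t)$, respectively. Hence $n$, $R_n/\rho$ and $r_n/\rho$ are bounded by a constant $\Lambda_0$ that does not depend on $A$ or $B$. Let
\[
\Lambda=\max\{8,\ (1+L)\Lambda_0,\ 2^{K+1}/t\}.
\]
If $\kappa\Lambda\rho\le1$, then $\kappa Lr_n\le1$, so the next step is allowed. Also $R_{n+1}\le\Lambda\rho$, so $\kappa R_{n+1}\le1$. By induction, we reach a first index $n\ge1$ with $r_n<tR_n$.

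Put $(r,R)=(r_n,R_n)$. Then $\rho\le R\le\Lambda\rho$ and
\[
t>\frac rR\ge\frac{2^{-K}r_{n-1}}{R_{n-1}+Lr_{n-1}}\ge\frac{2^{-K}}{1/t+L}\ge\frac1\Lambda .
\]
Finally,
\[
e(r,R)\ge c_1\Theta(r,R)\ge\frac{c_0c_1}{C_D}\Bigl(\frac rR\Bigr)^{p-\eps}\mu(B(x_0,R))\ge N\Bigl(\frac rR\Bigr)^{p}\mu(B(x_0,R)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}]
Let $u$ be integrable on balls, let $g$ be an upper gradient of $u$, and put $\sigma=1/(2D^2)$.

\textbf{Step 1} We show that there are $\Lambda\ge8$ and $C$ with the following property. If $B=B(x_0,\rho)$, $4\kappa\Lambda\rho\le1$, and both $B\cap\{u\le\alpha\}$ and $B\cap\{u\ge\beta\}$ have measure at least $\sigma\mu(B)$, then
\begin{equation}\label{eq:gap}
\beta-\alpha\le C\rho\Bigl(\fint_{4\Lambda B}g^p\dmu\Bigr)^{1/p}.
\end{equation}
We may assume that $\alpha=0$ and $\beta=1$. Let $\Lambda$ be given by Lemma \ref{lem:walk} for a number $N$, let $B^*=4\Lambda B$, and let $n$ be a positive integer. Both $N$ and $n$ are chosen below. There is $l\in\{0,\dots,n-1\}$ such that
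\[
\mu\bigl(B^*\cap\{l<nu<l+1\}\bigr)\le\mu(B^*)/n .
\]
Let $A$ be a Borel set that differs from $\{nu>l\}$ by a null set, and let $\tilde u=\min\{1,(nu-l)_+\}$. Then $E=\{\tilde u\ne\ind_A\}$ satisfies $\mu(E\cap B^*)\le\mu(B^*)/n$. Lemma \ref{lem:walk} applies to $A$ and gives $r$ and $R$.

Write $B_R=B(x_0,R)$ and $f=(1-\dist(\cdot,2B_R)/R)_+\,\tilde u$. Then $(ng+1/R)\ind_{4B_R}$ is an upper gradient of $f$, and $\kappa|f|\le R^{-1}\ind_{4B_R}$. Lemma \ref{lem:detect} with $w=0$, together with $(\mathrm{PP}_p^\kappa)$, gives
\[
N\Bigl(\frac rR\Bigr)^p\mu(B_R)\le e(r,R)\le C_2\Bigl(r^pn^p\int_{B^*}g^p\dmu+\Bigl(\frac rR\Bigr)^p\mu(B_R)+\frac{\mu(B^*)}n\Bigr),
\]
where $C_2\ge1$ depends only on $p$, $C_p$ and $D$. We take $N=3C_2$, which fixes $\Lambda$, and then we fix $n\ge C_D(4\Lambda)^Q\Lambda^p$. With this choice $\mu(B^*)/n\le\Lambda^{-p}\mu(B)\le(r/R)^p\mu(B_R)$. The last two terms are absorbed, and we are left with
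\[
\mu(B)\le\mu(B_R)\le(nR)^p\int_{B^*}g^p\dmu\le(n\Lambda\rho)^p\int_{B^*}g^p\dmu .
\]
By \eqref{eq:doubling} this proves \eqref{eq:gap}.

\textbf{Step 2} Let $B=B(x_0,\rho)$ with $20\kappa\Lambda\rho\le1$, and let $x\in B$ be a Lebesgue point of $u$. Put $B_{-1}=2B$ and $B_j=B(x,2^{-j}\rho)$ for $j\ge0$. Then $B_j\subset B_{j-1}$ and $\mu(B_j)\ge2\sigma\mu(B_{j-1})$. Let $\med(B_j)$ denote a median of $u$ on $B_j$. By Step 1 applied to $B_{j-1}$,
\[
|\med(B_j)-\med(B_{j-1})|\le C2^{-j}\rho\Bigl(\fint_{4\Lambda B_{j-1}}g^p\dmu\Bigr)^{1/p}.
\]
Since $\med(B_j)\to u(x)$, summation yields
\[
|u(x)-\med(2B)|\le C\rho\Bigl(\fint_{8\Lambda B}g^p\dmu\Bigr)^{1/p}+C\rho\Bigl(\sup_{0<s\le4\Lambda\rho}P_s(g^p\ind_{8\Lambda B})(x)\Bigr)^{1/p}.
\]
The measure is doubling for radii up to $20\Lambda\rho$. Hence almost every point is a Lebesgue point, and the maximal operator in the last term is of weak type $(1,1)$. As $1/p<1$, Kolmogorov's inequality gives
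\[
\fint_B|u-u_B|\dmu\le2\fint_B|u-\med(2B)|\dmu\le C\rho\Bigl(\fint_{8\Lambda B}g^p\dmu\Bigr)^{1/p}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:qualitative}
Let $X$ be a metric measure space such that \eqref{eq:doubling} holds for $R\le1$, and let $1<p<\infty$. Suppose that for every $q\in[p,\max\{p,Q\}]$ and every $f\in N^{1,q}(X)$
\begin{equation}\label{eq:Or}
\|f-P_rf\|_q=O(r)\qquad\text{as }r\to0 .
\end{equation}
Then $X$ supports a $p$-Poincar\'e inequality up to some scale.
\end{corollary}

\begin{proof}
By \eqref{eq:Pr} and Jensen's inequality, the operators $P_r$ with $r\le1/2$ are uniformly bounded on $L^q(\mu)$. By \eqref{eq:Or}, the bounded operators $r^{-1}(I-P_r)\colon N^{1,q}(X)\to L^q(\mu)$, $0<r\le1/2$, are pointwise bounded. The uniform boundedness principle gives $(\mathrm{PP}_q^1)$, and Theorem \ref{thm:pseudo} applies.
\end{proof}

\section{Examples}\label{sec:examples}

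\subsection{Weighted subsets of the real line}

For $i\in\Z$ let $s_i\ge1$ and $\delta_i\in[0,1/2)$. Consider the closed set
\begin{equation}\label{eq:line}
X=\R\setminus\bigcup_{i\in\Z}(2i-\delta_i,2i+\delta_i),\qquad\mathrm d\mu=|x-2i|^{s_i-1}\,\mathrm dx\ \text{ on }X\cap[2i-1,2i+1].
\end{equation}
If $\sup_is_i<\infty$, then $\mu$ is doubling with exponent $\sup_is_i$. Indeed, for $x\in X\cap[2i-1,2i+1]$ the measure of $B(x,r)$ is then comparable to $r(r+|x-2i|)^{s_i-1}$ when $r\le1/4$, and to $r$ otherwise.

\begin{proposition}\label{prop:line}
Let $X$ be given by \eqref{eq:line} and let $1<p<\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $\inf_i|s_i-p|>0$, and $\delta_i=0$ whenever $s_i<p$, then $p\in\Ex(X)$.
\item Suppose that $\delta_i\to0$ and $s_i\to s$ along some sequence of indices, in which repetitions are allowed. If $s=p$, or if $s<p$ and all these $\delta_i$ are positive, then $p\notin\Ex(X)$.
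\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f\in\Lip_b(X)$. The space is the union of the intervals $\{2i\pm t:\delta_i\le t\le1\}$. On each of them we regard $f$ as a function of $t$ and put
\[
h_1(t)=\sup_{t<t'\le1}\frac1{t'-t}\int_t^{t'}|f'|,\qquad h_2(t)=\frac{|f(t)-c_i|}{t},
\]
where $c_i$ is the value of $f$ at the point $2i$ if $s_i<p$, and $c_i=0$ if $s_i>p$. Then $h_1+h_2+|f|$ is a Haj\l asz gradient of $f$. Indeed, $h_1$ handles two points of one interval, and two points of intervals that share an odd endpoint. The function $h_2$ handles points of the two intervals with the same index $i$. In all other cases the points are at distance at least $1$.

The weight $\omega(t)=t^{s_i-1}$ is nondecreasing. Hence $h_1\omega^{1/p}$ is dominated by the Hardy--Littlewood maximal function of $|f'|\omega^{1/p}$, and $\|h_1\|_p\le C\|G_f\|_p$. For $h_2$ we use Hardy's inequality
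\[
\int_0^\infty|F|^pt^{s-1-p}\dt\le\Bigl(\frac p{|s-p|}\Bigr)^p\int_0^\infty|F'|^pt^{s-1}\dt .
\]
It holds for Lipschitz $F$ if $s<p$ and $F(0)=0$, and also if $s>p$ and $F$ vanishes for large $t$. We apply it to $F=f-c_i$ if $s_i<p$ and to $F=(1-t)f$ if $s_i>p$, extended by constants outside $[\delta_i,1]$. This gives $\|h_2\|_p\le C\|G_f\|_p$, and Corollary \ref{cor:apriori} applies.

(b) Suppose that $p\in\Ex(X)$, so that the two norms are equivalent. Let $\psi\in C^1([0,1])$ satisfy $\psi(1)=0$, and also $\psi(0)=0$ if $\delta_i=0$. Define $f(2i+t)=\psi(t)$ for $\delta_i\le t\le1$, and $f=0$ elsewhere. Any Haj\l asz gradient $h$ of $f$ satisfies $|\psi(t)|\le2t\,(h(2i+t)+h(2i-t))$ for almost every $t\in[\delta_i,1]$. Hence
\[
\int_{\delta_i}^1|\psi|^pt^{s_i-1-p}\dt\le C\int_{\delta_i}^1(|\psi'|+|\psi|)^pt^{s_i-1}\dt,
\]
with $C$ independent of $i$ and $\psi$. If $s<p$, the choice $\psi(t)=1-t$ contradicts this along the given sequence. If $s=p$, we get in the limit
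\[
\int_0^1|\psi|^p\,\frac{\mathrm dt}t\le C\int_0^1(t|\psi'|+t|\psi|)^p\,\frac{\mathrm dt}t\qquad\text{for }\psi\in C_c^1((0,1)).
\]
Take $\psi(t)=\chi(n^{-1}\log(1/t))$ with a nonzero $\chi\in C_c^1((1,2))$. The left side is a positive multiple of $n$, and the right side is $O(n^{1-p})$. This is again a contradiction.
\end{proof}

\begin{remark}\label{rem:exp}
On $X=\R$ take the weight $\omega=e^{-1/t}$, where $t=\dist(x,2\Z)$. Then $\Ex(X)=(1,\infty)$. Indeed, given $p$, put $s=p+1$. The weight is nondecreasing in $t$, and $\omega(t)\le C(t/t')^{s-1}\omega(t')$ for $t\le t'\le1$. If $F(1)=0$, then
\[
|F(t)|\,\omega(t)^{1/p}\le Ct^{(s-1)/p}\int_t^1|F'(\tau)|\,\omega(\tau)^{1/p}\,\tau^{-(s-1)/p}\,\mathrm d\tau .
\]
So Hardy's inequality for $t^{s-1}$ implies the same inequality for $\omega$, and the proof of (a) goes through with $c_i=0$. On the other hand, the functions $\min\{1,x_+/\delta\}$ with $\delta\to0$ violate \eqref{eq:PI} on every ball centred at $0$, for every $p$.
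\end{remark}

\subsection{A space with disconnected tangents}

Recall that $X$ is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))$ is comparable to $r^Q$ for $r\le\operatorname{diam}X$. A \emph{tangent} of $X$ at $x$ is a complete pointed Gromov--Hausdorff limit of $(X,d/r_k,x)$, where $r_k\to0$.

\begin{theorem}\label{thm:example}
For every $Q>2$ there is a compact connected Ahlfors $Q$-regular space $X$ such that:
\begin{enumerate}[label=(\alph*)]
\item $M^{1,p}(X)=N^{1,p}(X)$ for all $1<p<Q$;
\item $X$ has a disconnected tangent at almost every point, and for no $p$ does it support a $p$-Poincar\'e inequality up to some scale;
\item no compact set $K\subset X$ of positive measure admits a bi-Lipschitz map $\iota$ into a complete doubling space $(Z,\nu)$ supporting a Poincar\'e inequality such that $\iota_\#(\mu|_K)\ll\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1} We construct the space. For $k\ge1$ let
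\[
b_k=2^{\lfloor k(Q-1)\rfloor-\lfloor(k-1)(Q-1)\rfloor}\ge2,\qquad\Sigma=\prod_{k\ge1}\{0,\dots,b_k-1\},\qquad Y=[0,1]\times\Sigma .
\]
Let $\mathbb P$ be the product of Lebesgue measure and the uniform probability measures on the factors of $\Sigma$. We call the coordinates $\omega_k$ of $\omega\in\Sigma$ its \emph{letters}. A cylinder of length $k$, obtained by fixing the first $k$ letters, has measure within a factor $2$ of $2^{-k(Q-1)}$. Put
\[
V_k=\{(4l+1)2^{-k-2}:0\le l<2^k\},\qquad T_k=\{(4l+3)2^{-k-2}:0\le l<2^k\}.
\]
Each dyadic subinterval of $[0,1]$ of length $2^{-k}$ contains one point of $V_k$ and one point of $T_k$. Moreover,
\begin{equation}\label{eq:sep}
\dist(V_k,T_k)=2^{-k-1},\qquad\dist(V_j\cup T_j,V_k\cup T_k)\ge2^{-k-2}\quad\text{for }j<k .
\end{equation}
Let $n_k=1+\lfloor(\log_2k)/(2Q)\rfloor$ and $r_k=2^{-k-n_k-2}$. For $y=(t,\omega)\in Y$ define
\begin{gather*}
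\ell_k(\omega)=\min\bigl(\{j>k:\omega_j\ne0\}\cup\{k+n_k\}\bigr),\\
\xi_k(y)=\max\{\dist(t,T_k),\,2^{-\ell_k(\omega)-2}\},\qquad\zeta_k(y)=\min\{\dist(t,V_k),\,\xi_k(y)\}.
\end{gather*}
Note that $\xi_k\ge r_k$ and $\zeta_k\le2^{-k}$. The map
\[
\pi(y)=\Bigl(t,\ \bigl(\zeta_k(y)\ind_{\{\omega_k=a\}}\bigr)_{k\ge1,\ 0\le a<b_k}\Bigr)
\]
is continuous from $Y$ to the sequence space $c_0$ with the supremum norm. We set $X=\pi(Y)$ and $\mu=\pi_\#\mathbb P$. The map $\pi$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item For each $\omega$ the map $t\mapsto\pi(t,\omega)$ is isometric. Indeed, each $\zeta_k$ is $1$-Lipschitz in $t$.
\item If $t\in V_j$, then $\pi(t,\omega)$ does not depend on $\omega_j$. Indeed, $\zeta_j=0$, and $\zeta_k$ does not involve $\omega_j$ for $k>j$. For $k<j$, a change of $\omega_j$ alters $\ell_k$ only if both values of $\ell_k$ are at least $j$. In that case $\xi_k=\dist(t,T_k)$ for both, by \eqref{eq:sep}.
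\item If $\omega$ and $\omega'$ have the same first $n$ letters, then $d(\pi(t,\omega),\pi(t,\omega'))\le2^{-n}$. Indeed, $\zeta_k\le2^{-n}$ for $k>n$, and for $k\le n$ the two values of $\ell_k$ differ only if both exceed $n$.
\item Let $y=(t,\omega)$, $y'=(t',\omega')$ and $d(\pi(y),\pi(y'))\le r<2^{-n-3}$. If $\omega_k\ne\omega_k'$, then $\zeta_k(y)\le r$ and $\zeta_k(y')\le r$, and in particular $\dist(t,V_k\cup T_k)\le r$. By \eqref{eq:sep}, for a given $t$ the last inequality holds for at most one $k\le n$.
\end{enumerate}
Let $2^{-n-4}\le r<2^{-n-3}$. By (P1) and (P3), the preimage of $B(\pi(y),r)$ contains the product of an interval of length $r/2$ and a cylinder of length $n+5$. By (P4), it is contained in the product of an interval of length $2r$ and at most $\max_kb_k$ cylinders of length $n$. Hence $X$ is Ahlfors $Q$-regular. By (P2), the union of the segments $\pi([0,1]\times\{\omega\})$ over all $\omega$ with finitely many nonzero letters is connected. It is dense by (P3), so $X$ is connected.

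Let $Y_0$ be the set of $(t,\omega)$ such that $t$ is not a dyadic rational. On $Y_0$ all $\zeta_k$ are positive, so the letters can be read off from $\pi(y)$. Thus $\pi$ is a Borel isomorphism of $Y_0$ onto a subset of $X$ of full measure.

\textbf{Step 2} We find a Haj\l asz gradient of a Lipschitz function $f$ on $X$. Let $F=f\circ\pi$, and let $F'=\partial_tF$, with $F'=0$ where the derivative does not exist. By (P1), $|F'|\le(\lip_af)\circ\pi$. For $n\ge0$ let $\Av_n$ denote averaging over all letters after the $n$th, and put $\Delta_j=\Av_j-\Av_{j-1}$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by the products of dyadic intervals of length $2^{-j}$ and cylinders of length $j$. Put
\[
\beta_j=\mathbb E\bigl(|\Delta_jF'|\,\big|\,\mathcal F_j\bigr),\qquad H(t,\omega)=\sup_{I\ni t}\fint_I\sup_n\Av_n|F'|(\tau,\omega)\,\mathrm d\tau,
\]
where $I$ runs over the closed subintervals of $[0,1]$. Thus $\beta_j(t,\omega)$ is the mean of $|\Delta_jF'(\cdot,\omega)|$ over the dyadic interval of length $2^{-j}$ containing $t$, and $\beta_j\le2H$. By (P2), $\Delta_jF(t,\cdot)=0$ for $t\in V_j$. Also $\Av_nF\to F$ uniformly. Integrating in $t$, we get for $y=(t,\omega)\in Y_0$ and $\tau\in[0,1]$
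\begin{equation}\label{eq:mart}
\begin{gathered}
|\Delta_jF(y)|\le2^{-j}\beta_j(y),\qquad|F(y)-\Av_nF(y)|\le2^{1-n}H(y),\\
|\Av_nF(t,\omega)-\Av_nF(\tau,\omega)|\le|t-\tau|\,H(y).
\end{gathered}
\end{equation}
For $j\ge1$ and $l\ge0$ define
\[
R_{j,l}=\bigl\{(t,\omega):\dist(t,2^{-j-2}\Z)\le2^{-j-l},\ \omega_{j+1}=\dots=\omega_{j+l}=0\bigr\},\qquad H_l=\sup_j\beta_j\ind_{R_{j,l}},
\]
and let $\tilde h=|F|+H+\sum_{l\ge0}2^lH_l$. We claim that for distinct points $y=(t,\omega)$ and $y'=(t',\omega')$ of $Y_0$
\begin{equation}\label{eq:haj}
|F(y)-F(y')|\le Cr\,\bigl(\tilde h(y)+\tilde h(y')\bigr),\qquad\text{where }r=d(\pi(y),\pi(y')).
\end{equation}

This is trivial for $r\ge2^{-4}$. Otherwise choose $n\ge1$ with $2^{-n-4}\le r<2^{-n-3}$, and note that $|t-t'|\le r$. If the first $n$ letters of $\omega$ and $\omega'$ agree, then $\Av_nF(\cdot,\omega)=\Av_nF(\cdot,\omega')$, and \eqref{eq:haj} follows from \eqref{eq:mart}. If not, then by (P4) they differ at exactly one index $k\le n$, and $\zeta_k(y),\zeta_k(y')\le r$. There are two cases.
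\begin{itemize}
\item One of $t,t'$ is within $r$ of a point $\tau\in V_k$. Then $\Av_nF(\tau,\omega)=\Av_nF(\tau,\omega')$ by (P2), and \eqref{eq:haj} again follows from \eqref{eq:mart}.
\item Both $\xi_k(y)\le r$ and $\xi_k(y')\le r$. Then $\dist(t,T_k)\le2^{-n}$ and $\ell_k(\omega)>n$, so $y\in R_{j,n-j}$ for $k\le j\le n$. By \eqref{eq:mart},
\[
|F(y)-\Av_{k-1}F(y)|\le2^{1-n}H(y)+\sum_{j=k}^n2^{-j}H_{n-j}(y)\le Cr\,\tilde h(y).
\]
The same holds at $y'$. Since $\Av_{k-1}F(\cdot,\omega)=\Av_{k-1}F(\cdot,\omega')$, the last inequality in \eqref{eq:mart} completes the proof of \eqref{eq:haj}.
\end{itemize}

\textbf{Step 3} We estimate $\tilde h$ in $L^p(\mathbb P)$ for $1<p<Q$. The maximal inequalities of Doob and of Hardy and Littlewood give $\|H\|_p\le C\|F'\|_p$. Stein's inequality for conditional expectations \cite[Chapter IV, Theorem 8]{St}, followed by Burkholder's square function inequality \cite[Theorem 3.2]{Bu} for each fixed $t$, gives
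\[
\Bigl\|\Bigl(\sum_j\beta_j^2\Bigr)^{1/2}\Bigr\|_p\le C\Bigl\|\Bigl(\sum_j|\Delta_jF'|^2\Bigr)^{1/2}\Bigr\|_p\le C\|F'\|_p .
\]
We also use the following inequality \cite[Theorem 20.1]{Bu}: for measurable $z_j\ge0$ and $0<\alpha\le1$,
\[
\mathbb E\Bigl(\sum_jz_j\Bigr)^\alpha\le2\,\mathbb E\Bigl(\sum_j\mathbb E(z_j\,|\,\mathcal F_j)\Bigr)^\alpha .
\]
Take $s=\max\{p,2\}$, $\alpha=p/s$ and $z_j=\beta_j^s\ind_{R_{j,l}}$. Since $\mathbb P(R_{j,l}\,|\,\mathcal F_j)\le C2^{-lQ}$, we get
\[
\|H_l\|_p\le C2^{-lQ/s}\Bigl\|\Bigl(\sum_j\beta_j^s\Bigr)^{1/s}\Bigr\|_p\le C2^{-lQ/s}\|F'\|_p .
\]
As $s<Q$, the series $\sum_l2^l2^{-lQ/s}$ converges. Hence $\|\tilde h\|_p\le C\|G_f\|_p$. Transferring $\tilde h$ from $Y_0$ to $X$, we obtain (a) from \eqref{eq:haj} and Corollary \ref{cor:apriori}.

\textbf{Step 4} We prove (b) and (c). Let $A_k=\{\xi_k=r_k\}$. Up to a null set, $A_k$ belongs to $\mathcal F_{k+n_k+2}$. It occupies the same proportion of each atom of $\mathcal F_k$, and this proportion is at least $C^{-1}2^{-Qn_k}$. Since $(i+1)^2\ge i^2+n_{i^2}+2$, the events $A_{i^2}$ are independent, and $\mathbb P(A_{i^2})\ge1/(Ci)$. By the Borel--Cantelli lemma, almost every $y$ lies in infinitely many $A_k$.

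Let $y=(t,\omega)\in A_k$, and let $y'$ arise from $y$ by a change of the $k$th letter. Put $x=\pi(y)$ and $x'=\pi(y')$. Then $d(x,x')=r_k$. Indeed, $\zeta_k(y)=\zeta_k(y')=r_k$, and $\zeta_j(y)=\zeta_j(y')$ for $j>k$. For $j<k$, the values of $\ell_j$ differ only if both are at least $k$. As $\dist(t,T_j)\ge2^{-k-2}-r_k$ by \eqref{eq:sep}, we have $|\xi_j(y)-\xi_j(y')|\le r_k$.

By \eqref{eq:sep}, on the preimage of $B(x,2^{n_k-1}r_k)=B(x,2^{-k-3})$ the distance of the first coordinate from $V_k$ is at least $2^{-k-2}$, and so $\zeta_k\ge r_k$. Hence the $k$th letter is well defined on this ball, and points with different $k$th letters are at distance at least $r_k$. Thus \emph{the ball $B(x,2^{n_k-1}r_k)$ splits into two sets at distance $r_k$ from each other, one containing $x$ and the other containing $x'$.}

Since $n_k\to\infty$, any tangent at $x$ along these scales is the union of two nonempty sets at distance $1$. Next, take a Lipschitz function equal to $0$ on one part of the ball and to $1$ on the other. It is not constant on $B(x,2r_k)$, but it has an upper gradient that vanishes on $B(x,2^{n_k-1}r_k)$. For large $k$ this violates \eqref{eq:PI}, whatever the constants. This proves (b).

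Suppose that $K$ and $\iota$ are as in (c). For $\mu$-almost every $x\in K$, the point $x$ is a density point of $K$, the point $\iota(x)$ is a density point of $\iota(K)$, and $X$ has a disconnected tangent at $x$. By doubling, $K$ is $o(r)$-dense in $B(x,r)$ and $\iota(K)$ is $o(r)$-dense in $B(\iota(x),r)$ as $r\to0$. Passing to a subsequence, we obtain from $\iota$ a bi-Lipschitz bijection between this tangent and a tangent of $Z$. But $Z$ is quasiconvex \cite[Theorem 8.3.2]{HKST}, so its tangents are connected. This contradiction proves (c).
\end{proof}

\section{Comparison of spaces}\label{sec:final}

\begin{theorem}\label{thm:main}
Let $X$ be a complete metric measure space and $1<p<\infty$.
\begin{enumerate}[label=(\arabic*)]
\item If $\mu$ is doubling with exponent $Q$, then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $X$ supports a $p$-Poincar\'e inequality up to some scale;
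\item $N^{1,q}(X)=M^{1,q}(X)$ for all $q\in[p,\infty)$;
\item $N^{1,q}(X)=KS^{1,q}(X)$ for all $q\in[p,\infty)$;
\item $\|f-P_rf\|_q=O(r)$ as $r\to0$, for all $q\in[p,\max\{p,Q\}]$ and all $f\in N^{1,q}(X)$.
\end{enumerate}
In \textup{(b)} and \textup{(c)} it suffices to take $q\in[p,\max\{p,Q\}]$. In particular, for $p\ge Q$ condition \textup{(a)} is equivalent to $N^{1,p}(X)=M^{1,p}(X)$.
\item If $\mu$ is doubling with exponent $Q$, then $X$ supports a $p$-Poincar\'e inequality at all scales if and only if it satisfies $(\mathrm{PP}_q^0)$ for all $q\in[p,\max\{p,Q\}]$.
\item The set $\Ex(X)$ is open. Conversely, every open subset of $(1,\infty)$ is the equality set of a weighted real line.
\item A subset of $(1,\infty)$ is the equality set of a complete doubling space if and only if it is open and either is bounded or contains a half-line.
\item For every $Q>2$ there is a compact connected Ahlfors $Q$-regular space with equality set $(1,Q)$ which has a disconnected tangent at almost every point.
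\end{enumerate}
\end{theorem}

\begin{proof}
(1) Assume (a) for radii $r\le r_0$. Let $q\ge p$, $f\in\Lip_b(X)$ and $h=(\sup_rP_r((\lip_af)^q))^{1/q}$. By H\"older's inequality, \eqref{eq:PI} holds with $q$ in place of $p$. The usual telescoping over dyadic balls \cite[Theorem 3.2]{HaK} gives $|f(x)-f(y)|\le Cd(x,y)(h(x)+h(y))$ whenever $d(x,y)\le r_0/2$. Hence $C(h+|f|)$ is a Haj\l asz gradient of $f$. The weak type $(1,1)$ of the maximal operator and Lemma \ref{lem:cost}(b) give $W_q(f)\le C\|G_f\|_q^q$. By Corollary \ref{cor:apriori}(b) and Theorem \ref{thm:open}, $q\in\Ex(X)$. Thus (a) implies (b).

For each fixed $q$, the equality in (b) implies the one in (c) by Theorem \ref{thm:known}(b), and the latter implies the estimate in (d) by Jensen's inequality. Finally, (d) implies (a) by Corollary \ref{cor:qualitative}.

(2) One direction is Theorem \ref{thm:pseudo}. The other is classical. For $q\ge p$, the $q$-Poincar\'e inequality implies the same inequality with the $L^q$ mean on the left and a larger dilation \cite[Theorem 5.1]{HaK}. On a ball $B$ of radius $r$ we have $|f-P_rf|\le|f-f_{2B}|+C\fint_{2B}|f-f_{2B}|\dmu$. Summing over the balls centred at a maximal $r$-separated set gives $(\mathrm{PP}_q^0)$.

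(3) The set $\Ex(X)$ is open by Theorem \ref{thm:open}. Let $U\subset(1,\infty)$ be open and put $S=[1,\infty)\setminus U$. In \eqref{eq:line} take $\delta_i=0$ and let $\{s_i\}$ be a dense subset of $S$. By Proposition \ref{prop:line}, the equality set is $U$.

(4) If $\mu$ is doubling and $\Ex(X)$ is unbounded, then $\Ex(X)$ contains some $q\ge Q$. By (1) it contains $[q,\infty)$. Conversely, if an open set $U$ contains a half-line, then the numbers $s_i$ above are bounded, so the measure is doubling. Suppose now that $U\subset(1,s^*)$ for some $s^*>1$. For $i\le0$ take $\delta_i=0$ and let $\{s_i\}_{i\le0}$ be dense in $S\cap[1,s^*]$. For $i\ge1$ take $s_i=s^*$ and $\delta_i=2^{-i-1}$. The measure is doubling, and the equality set is $U$ by Proposition \ref{prop:line}.

(5) Take the space from Theorem \ref{thm:example}. Its equality set contains $(1,Q)$. By (1) and Theorem \ref{thm:example}(b), it contains no $q\ge Q$.
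\end{proof}

\begin{remark}
No exponent can be left out of the interval in (1). Indeed, given $s\in[p,\max\{p,Q\}]$, take $s_i=s$ and $\delta_i=0$ in \eqref{eq:line}. The measure is doubling with exponent $\max\{p,Q\}$, and the equality set is $(1,\infty)\setminus\{s\}$, so (a) fails. By Remark \ref{rem:exp}, (b) does not imply (a) without doubling.

Parts (1) and (3) together show that, on a complete doubling space, a $p$-Poincar\'e inequality up to some scale implies such an inequality with a smaller exponent. This is the local form of the theorem of Keith and Zhong.
\end{remark}

We finish with the question of Garc\'ia-Bravo, Ikonen and Zhu. They asked whether their theorem extends to spaces with a $p$-Poincar\'e inequality that are Ahlfors $Q$-regular for radii up to $1$, where $Q\le p$, and whether domains can be replaced by suitable measurable sets. Both extensions hold.

\begin{corollary}
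Let $1<p<\infty$, and let $X$ be a complete doubling space supporting a $p$-Poincar\'e inequality. Suppose that \eqref{eq:doubling} holds for $R\le1$ with some $Q\le p$. Let $\Omega\subset X$ be a measurable set such that, for some $c_\Omega>0$, we have $\mu(\Omega\cap B(x,r))\ge c_\Omega\,\mu(B(x,r))$ for all $x\in\Omega$ and $r\le1$. If every element of $N^{1,p}(\Omega)$ is the restriction of an element of $N^{1,p}(X)$, then $\Omega$ supports a $p$-Poincar\'e inequality up to some scale.
\end{corollary}

\begin{proof}
The metric measure space $\Omega$ satisfies \eqref{eq:doubling} for $R\le1$, with the same $Q$. By Theorem \ref{thm:main}, $N^{1,p}(X)=M^{1,p}(X)$, so every $f\in N^{1,p}(\Omega)$ has a Haj\l asz gradient $h\in L^p(\Omega)$. With averages taken in $\Omega$, we have $|f-P_rf|\le r(h+P_rh)$ almost everywhere. This gives \eqref{eq:Or} for $q=p$. Corollary \ref{cor:qualitative} does not require completeness, and it yields the claim.
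\end{proof}

\end{document}
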